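\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}

\title{On the extension of Whitney ultrajets by a telescoping series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rainer and Schindl on the extension of Whitney ultrajets of Roumieu type with controlled loss of regularity. The extension is a series of cut-off differences of averaged Taylor polynomials, and one application of the Leibniz rule shows that it converges. No concavity is required of the weights. As a consequence we also obtain the extension theorem of Beurling type.
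\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following result.

\begin{theorem} \label{main}
For any two weight functions $\om$ and $\si$ and any $n \ge 1$, these statements are equivalent:
\begin{enumerate}
\item[(i)] The inclusion $\cB^{\{\si\}}(E) \subseteq j^\infty_E(\cB^{\{\om\}}(\R^n))$ holds for all compact sets $E \subseteq \R^n$.
\item[(ii)] The function $\ka_\om(t) := \int_1^\infty \frac{\om(tu)}{u^2}\,du$, $t>0$, satisfies $\ka_\om \le C\si + C$ for some $C>0$.
\end{enumerate}
\end{theorem}

(We write $j^\infty_E f = (\p^\al f|_E)_{\al \in \N^n}$. The Roumieu classes $\cB^{\{\om\}}$ of functions and of jets are described in Section~\ref{sec:proof} and in the appendix.)

Rainer and Schindl \cite[Theorem 1]{RS2}, building on \cite{RS1}, proved this for $\om$ concave and non-quasianalytic and $\si(t)=o(t)$. We shall not need these assumptions. Earlier, Bonet, Meise, and Taylor \cite{BMT92} had treated $E=\{0\}$, which gives (i) $\Rightarrow$ (ii), and Langenbruch \cite{La94} had treated convex compact sets with non-empty interior. More history can be found in the survey \cite{Survey}. The choice $\si=\om$ gives the Roumieu part of the theorem of Bonet, Braun, Meise, and Taylor \cite{BBMT91}:

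\begin{corollary}
A weight function $\om$ satisfies $\ka_\om \le C\om+C$ for some $C>0$ if and only if $j^\infty_E : \cB^{\{\om\}}(\R^n) \to \cB^{\{\om\}}(E)$ is onto for all compact $E \subseteq \R^n$.
\end{corollary}

In \cite{RS1,RS2} Taylor polynomials are glued by a partition of unity on Whitney cubes, made from a two-weight version of the special cut-off functions of \cite{BBMT91}. The degree of the polynomials is read off from the distance to $E$ by means of sequences $S_k/k!$. These need not be log-convex, which is why \cite{RS2} introduces two auxiliary weight matrices.

Our parameter is a frequency $t=2^j$ instead of a distance. It determines a degree, about $t\si'(t)$, and a length, about $\ka_\om(t)/t$. The factorials then disappear through the inequality $x^k/k! \le e^x$, and no sequence has to be regularized. At this length the classical infinite convolution gives a good enough mollifier. Finally, the extension is a normally convergent series of functions that are smooth on all of $\R^n$. So we need neither Whitney cubes nor a partition of unity, and smoothness across $E$ is automatic.

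Several ingredients are borrowed. Taylor polynomials whose degree grows near $E$ go back to Dyn'kin \cite{Dy80} and Chaumat and Chollet \cite{CC94}. For weight sequences, cut-off functions adapted to a scale were obtained from infinite convolutions by Bruna \cite{Br80} and in \cite{CC94}. Averages of Taylor polynomials were used in finite smoothness by Jonsson and Wallin \cite{JW84} and Gudayol \cite{Gu98}, and dyadic telescoping is a standard device of approximation theory. Our direct proof of (i) $\Rightarrow$ (ii) adapts the classical Laplace transform proof of the Denjoy--Carleman theorem.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}; it uses textbook results only. In Section~\ref{sec:Beurling} we answer a question of \cite{Beurling} on the Beurling case.

\section{Proof of Theorem \ref{main}} \label{sec:proof}

\subsection*{Preparations}
Let us call a continuous increasing function $\om : [0,\infty) \to [0,\infty)$ a \emph{preweight} if it vanishes on $[0,1]$, $\om\circ\exp$ is convex, and $\log t = o(\om(t))$ as $t \to \infty$. (Monotonicity is meant in the weak sense.) After a bounded modification, which affects neither (i) nor (ii), every weight function is a preweight with $\om(2t)=O(\om(t))$. We put
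\[
 M^\om_k := \sup_{s \ge 1} s^k e^{-\om(s)}, \quad k \in \N,
\]
and abbreviate $W := M^\om$ and $S := M^\si$ for preweights $\om$ and $\si$. The sequence $W$ is increasing, $W_0=1$, and
\begin{equation} \label{W}
 s^k \le e^{\om(s)}\, W_k \quad (s \ge 1), \qquad W_j W_k \le W_{j+k}.
\end{equation}
The second inequality holds because $s^je^{-\om(s)}u^ke^{-\om(u)} \le v^{j+k}e^{-\om(v)}$ for $v = \max\{s,u\}$.

For $f \in C^\infty(\R^n)$ let $\|f\|_\om := \sup_{x,\al} |\p^\al f(x)|/W_{|\al|}$. For a jet $F=(F^\al)_{\al\in\N^n}$ on a compact set $E$ let $T^k_aF(x) := \sum_{|\al| \le k} F^\al(a)(x-a)^\al/\al!$, so that $T^{-1}_aF=0$. We denote by $\|F\|_\si$ the least $C \in [0,\infty]$ such that, for all $a,b \in E$ and $k \in \N$,
\begin{align}
 |F^\al(a)| &\le C S_k, && |\al| = k, \label{jets1}\\
 |F^\al(a) - \p^\al T^{k-1}_bF(a)| &\le C S_k\, \frac{|a-b|^{k-|\al|}}{(k-|\al|)!}, && |\al|<k. \label{jets2}
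\end{align}
If $\om$ is a weight function, then a function or a jet is of class $\cB^{\{\om\}}$ precisely if its norm $\|\cdot\|_{c\om}$ is finite for some $c>0$; see the appendix.

Let $\nu_\om(s) := s\,\om'(s)$, where $\om'$ is the left derivative. By the definition of a preweight, $\nu_\om$ increases from $\nu_\om(1)=0$ to $\infty$. We set $p_\om(s) := \lfloor \nu_\om(s) \rfloor$.

\begin{lemma} \label{lem:degree}
Let $\si$ be a preweight, $1 \le t \le u$, and $p_\si(t) \le k \le p_\si(u)$. Then $S_k \le u^{k+1} e^{-\si(t)}$.
\end{lemma}

\begin{proof}
The number $\la := \max\{k,\nu_\si(t)\}$ lies in $[\nu_\si(t),\nu_\si(u)]$ and in $[k,k+1]$. The function $s^\la e^{-\si(s)}$ has logarithmic derivative $(\la-\nu_\si(s))/s$, so it increases on $[1,t]$ and decreases on $[u,\infty)$. Hence $S_k \le \max_{t \le s \le u} s^\la e^{-\si(s)} \le u^{k+1}e^{-\si(t)}$.
\end{proof}

The Taylor polynomial of $F$ at $a \in E$ that we use at frequency $t \ge 1$ is
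\[
 P_{t,a} := T_a^{p_\si(t)-1}F.
\]

\begin{lemma} \label{lem:Taylor}
Let $\si$ be a preweight and $\|F\|_\si \le 1$. If $t \ge 1$, $x \in \R^n$, and $a,b \in E$ have distance at most $R$ from $x$, then
\[
 |\p^\al (P_{2t,a}-P_{t,b})(x)| \le (2t)^{|\al|+1}\, e^{6\sqrt n\, tR-\si(t)}, \quad \al \in \N^n.
\]
\end{lemma}

\begin{proof}
Put $Q := P_{2t,a}-P_{t,b}$, $p := p_\si(t)$, and $q := p_\si(2t)$. We claim that
\begin{equation} \label{Q}
 |\p^\ga Q(a)| \le (2t)^{|\ga|+1}\, e^{2t|a-b|-\si(t)}, \quad \ga \in \N^n.
\end{equation}
If $|\ga|<p$, then \eqref{jets2} and Lemma~\ref{lem:degree} with $u=2t$ give
\[
 |\p^\ga Q(a)| \le S_p \frac{|a-b|^{p-|\ga|}}{(p-|\ga|)!}
 \le (2t)^{|\ga|+1} e^{-\si(t)}\, \frac{(2t|a-b|)^{p-|\ga|}}{(p-|\ga|)!},
\]
and the last fraction is at most $e^{2t|a-b|}$. If $p \le |\ga|<q$, then $\p^\ga Q(a) = F^\ga(a)$ and we use \eqref{jets1} and Lemma~\ref{lem:degree}. If $|\ga| \ge q$, then $\p^\ga Q=0$. This proves \eqref{Q}.

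Inserting \eqref{Q} in $\p^\al Q(x) = \sum_\be \p^{\al+\be}Q(a)(x-a)^\be/\be!$ we get
\[
 |\p^\al Q(x)| \le (2t)^{|\al|+1} \exp\Big(2t|a-b| + 2t\sum_{i=1}^n |x_i-a_i| - \si(t)\Big).
\]
It remains to note that $|a-b| + \sum_i|x_i-a_i| \le 3\sqrt n\,R$.
\end{proof}

For the mollifiers we use the following standard fact \cite[Theorem 1.3.5]{Ho83}. If $a_0 \ge a_1 \ge \cdots >0$ is summable, then the infinite convolution $\phi$ of the uniform probability densities on the intervals $[-a_k,a_k]$ is a $C^\infty$ probability density on $\R$ with
\begin{equation} \label{conv}
 \phi(x) = 0 \ \text{ for } |x| \ge \sum_k a_k, \qquad \|\phi^{(k)}\|_{L^1} \le \frac{1}{a_0 \cdots a_{k-1}}.
\end{equation}
(Let one derivative fall on each of the first $k$ factors.)

\begin{lemma} \label{lem:mollifier}
Let $\om$ be a preweight with $\ka_\om<\infty$. For each $t \ge 1$ there is a $C^\infty$ probability density $\psi$ on $\R^n$, supported in the closed ball about $0$ of radius
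\[
 r(t) := \sqrt n\ \frac{1+\ka_\om(t)}{t},
\]
such that $\|\p^\al\psi\|_{L^1} \le e^{\om(t)}\,W_{|\al|}$ for all $\al \in \N^n$.
\end{lemma}

\begin{proof}
Let $\mu_k := \inf\{s \ge t : \nu_\om(s) \ge k\}$, so that $t = \mu_0 \le \mu_1 \le \cdots$. At most $1+\nu_\om(s)$ indices $k$ satisfy $\mu_k<s$. Therefore, by Fubini's theorem,
\[
 \sum_{k \ge 0} \frac1{\mu_k} = \sum_{k\ge0}\int_{\mu_k}^\infty \frac{ds}{s^2}
 \le \int_t^\infty \frac{1+\nu_\om(s)}{s^2}\,ds
 = \frac1t + \int_t^\infty \frac{\om(s)-\om(t)}{s^2}\,ds \le \frac{1+\ka_\om(t)}t.
\]
On $[\mu_k,\mu_{k+1})$ we have $\nu_\om<k+1$, whence $\mu_k^{k+1}e^{-\om(\mu_k)} \le \mu_{k+1}^{k+1}e^{-\om(\mu_{k+1})}$. By induction on $k$,
\[
 \mu_0\cdots\mu_{k-1}\, e^{-\om(t)} \le \mu_k^k\, e^{-\om(\mu_k)} \le W_k.
\]
Take $\phi$ as in \eqref{conv} with $a_k = 1/\mu_k$ and let $\psi(x) := \phi(x_1)\cdots\phi(x_n)$. Its support is as claimed. Since $(\mu_k)$ is increasing, $\|\p^\al\psi\|_{L^1} \le \mu_0\cdots\mu_{|\al|-1} \le e^{\om(t)}W_{|\al|}$.
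\end{proof}

\subsection*{Proof of (ii) $\Rightarrow$ (i)}
We prove a more precise statement.

\begin{proposition} \label{prop:ext}
Let $\om$ and $\si$ be preweights such that $40n\,\ka_\om \le \si + C$ for some constant $C$. Let $F$ be a jet on a compact set $E \subseteq \R^n$ with $\|F\|_\si<\infty$. Then there are $f \in C^\infty(\R^n)$ and $C'>0$ such that $j^\infty_Ef=F$ and $|\p^\al f| \le C'\,4^{|\al|}W_{|\al|}$ on $\R^n$ for all $\al \in \N^n$.
\end{proposition}

This suffices. Indeed, assume (ii) and let $\|F\|_{c\si}<\infty$. For small $\de>0$ the proposition applies to the pair $\de\om$, $c\si$. The resulting $f$ lies in $\cB^{\{\om\}}(\R^n)$, because the factor $4^{|\al|}$ is absorbed by decreasing $\de$; see \eqref{absorb}.

\begin{proof}
We may assume that $E \ne \emptyset$ and $\|F\|_\si \le 1$. Write $\ka := \ka_\om$ and $d(y) := \operatorname{dist}(y,E)$, and choose for each $y \in \R^n$ a nearest point $\hat y \in E$. (The map $y \mapsto \hat y$ is measurable. It is continuous wherever the nearest point is unique, in particular wherever the Lipschitz function $d$ is differentiable.)

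$\bullet$ \emph{The extension.} For $j \in \N$ let $\psi_j$ be the density of Lemma~\ref{lem:mollifier} for $t=2^j$, and let $r_j := r(2^j)$. We have $r_{j+1} \le r_j$, since $\ka(t)/t = \int_t^\infty \om(s)s^{-2}\,ds$ is decreasing. Define smooth functions on $\R^n$ by
\[
 g_j(x) := \int_{\R^n} \psi_j(x-y)\, P_{2^j,\hat y}(x)\,dy, \qquad \chi_j := \psi_j * \mathbf 1_{\{d \le 2r_j\}}.
\]
Then $\chi_j=1$ on the neighborhood $\{d \le r_j\}$ of $E$ and $\operatorname{supp}\chi_j \subseteq \{d \le 3r_j\}$. Moreover $g_0=0$, as $p_\si(1)=0$. We set
\begin{equation} \label{series}
 f := \sum_{j=0}^\infty \chi_j\,(g_{j+1}-g_j).
\end{equation}

$\bullet$ \emph{Convergence.} Fix $j$ and let $t=2^j$. As $\psi_j$ and $\psi_{j+1}$ have integral $1$, the $j$-th term of \eqref{series} equals
\begin{equation} \label{term}
 u_j(x) := \iint \chi_j(x)\,\psi_{j+1}(x-y)\,\psi_j(x-z)\,(P_{2t,\hat y}-P_{t,\hat z})(x)\,dy\,dz.
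\end{equation}
We estimate the four factors. Note that $\ka(t) \ge \int_2^\infty \om(2t)u^{-2}\,du = \om(2t)/2$. So Lemma~\ref{lem:mollifier} gives
\begin{equation} \label{three}
 \|\p^\be\chi_j\|_{L^\infty},\ \|\p^\be\psi_{j+1}\|_{L^1},\ \|\p^\be\psi_j\|_{L^1} \le e^{2\ka(t)}\,W_{|\be|}.
\end{equation}
On the support of the integrand we have $d(x) \le 3r_j$ and $|x-y|,|x-z| \le r_j$. These inequalities imply $|x-\hat y| \le 2|x-y|+d(x) \le 5r_j$, and likewise $|x-\hat z| \le 5r_j$. By Lemma~\ref{lem:Taylor} with $R=5r_j$ and by \eqref{W} with $s=2t$,
\begin{equation} \label{fourth}
 |\p^\be(P_{2t,\hat y}-P_{t,\hat z})(x)| \le e^{2\ka(t)}\,W_{|\be|}\cdot 2t\,e^{30n(1+\ka(t))-\si(t)}.
\end{equation}
Now apply $\p^\al$ to \eqref{term}. The Leibniz rule produces $4^{|\al|}$ terms, and \eqref{three}, \eqref{fourth}, and \eqref{W} yield
\[
 |\p^\al u_j| \le \de_j\,4^{|\al|}\,W_{|\al|} \ \text{ on } \R^n, \qquad \de_j := 2t\,e^{8\ka(t)+30n(1+\ka(t))-\si(t)}.
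\]
By assumption $\de_j = O(te^{-2\ka(t)})$. This is $O(1/t) = O(2^{-j})$, because $\ka \ge \om$ and $\log t = o(\om(t))$. So \eqref{series} converges uniformly with all derivatives, and $f$ satisfies the asserted bounds with $C' = \sum_j\de_j$.

$\bullet$ \emph{The jet of $f$.} Let $a \in E$ and $\al \in \N^n$. Near $a$ we have $u_0+\dots+u_{j-1}=g_j$, so $\p^\al f(a) = \lim_j \p^\al g_j(a)$. With $t=2^j$ as before,
\[
 (P_{2t,a}-g_j)(x) = \int \psi_j(x-z)\,(P_{2t,a}-P_{t,\hat z})(x)\,dz.
\]
Using \eqref{three}, and \eqref{fourth} with $x=y=a$, we find $|\p^\al(P_{2t,a}-g_j)(a)| \le \de_j\,2^{|\al|}W_{|\al|}$, which tends to $0$. But $\p^\al P_{2t,a}(a) = F^\al(a)$ as soon as $p_\si(2t)>|\al|$. Thus $\p^\al f(a)=F^\al(a)$.
\end{proof}

\subsection*{Proof of (i) $\Rightarrow$ (ii)}
Only the set $E=\{0\}$ is needed.

$\bullet$ \emph{Uniform bounds.} Let $\Lambda$ be the Banach space of real sequences $c$ with norm $\sup_k|c_k|/S_k$. For $m \ge 1$ let $A_m$ consist of those $c \in \Lambda$ for which there is $f \in C^\infty(\R)$ with $f^{(k)}(0)=c_k$ for all $k$ and $\|f\|_{\om/m} \le m$. Applying (i) to jets in the first variable and restricting the extensions to the first axis, we see that $\Lambda = \bigcup_{m=1}^\infty A_m$. Each $A_m$ is convex and symmetric, and it is closed by the Arzel\`a--Ascoli theorem. By Baire's theorem, some $A_m$ is a neighborhood of $0$. We replace $\om$ by $\om/m$, which does not affect (ii).

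The sequences $(t^ke^{-\si(t)})_k$, $t \ge 2$, lie in the unit ball of $\Lambda$. So for each $t \ge 2$ there is $f \in C^\infty(\R)$ with
\[
 f^{(k)}(0) = t^ke^{-\si(t)}, \qquad |f^{(k)}| \le C_0W_k \ \text{ on } \R, \qquad k \in \N.
\]
Here and below the constants $C_i$ do not depend on $t$.

$\bullet$ \emph{A Laplace transform.} The function
\[
 G(z) := \int_0^\infty (f'-tf)(x)\,e^{-zx}\,dx
\]
is holomorphic for $\operatorname{Re}z>0$, and $G(t) = -f(0) = -e^{-\si(t)}$. All derivatives of $f'-tf$ vanish at $0$. So $k-1$ integrations by parts give
\[
 |G(z)| \le C_1 t\,W_k\,|z|^{1-k}, \qquad \operatorname{Re}z \ge 1,\ k \ge 1.
\]
After multiplying $C_1$ by $W_1$, the case $k=1$ implies the same bound for $k=0$. We choose $k=p_\om(|z|)$, for which $W_k \le |z|^{k+1}e^{-\om(|z|)}$ by Lemma~\ref{lem:degree}. Then
\[
 |G(z)| \le C_1t\,|z|^2e^{-\om(|z|)} \le C_2t\,e^{-\om(|z|)/2}, \qquad \operatorname{Re}z \ge 1.
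\]
If $H$ is holomorphic near a closed half-plane and bounded on it, then $\log|H|$ is majorized there by the Poisson integral of its boundary values; see \cite[Chapter III]{Ko88}. For $H = G/(C_2t)$ on $\operatorname{Re}z \ge 1$, at the point $z=t$, this gives
\[
 \si(t)+\log(C_2t) \ge \frac1{2\pi}\int_{-\infty}^\infty \frac{(t-1)\,\om(|y|)}{(t-1)^2+y^2}\,dy
 \ge \frac{t}{4\pi}\int_t^\infty\frac{\om(y)}{y^2}\,dy = \frac{\ka_\om(t)}{4\pi}
\]
for all $t \ge 2$. Since $\log t = o(\si(t))$ and $\ka_\om$ is increasing, (ii) follows. This finishes the proof of Theorem~\ref{main}. \qed

\section{Ultrajets of Beurling type} \label{sec:Beurling}

A function or a jet is of Beurling class $\cB^{(\om)}$ if its norm $\|\cdot\|_{c\om}$ is finite for \emph{all} $c>0$. Rainer \cite{Beurling} extended jets of class $\cB^{(\si)}$ to functions of class $\cB^{(\om)}$, for concave $\om$ and $\si(t)=o(t)$, assuming (ii) with $u^{1+r}$ in place of $u^2$ for some $0<r<1$. He asked whether (ii) itself is enough. Since Proposition~\ref{prop:ext} holds for all preweights, the usual reduction to the Roumieu case (cf.\ \cite{BBMT91,Beurling}) shows that it is.

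\begin{theorem}
If the weight functions $\om$ and $\si$ satisfy condition {\rm (ii)} of Theorem~\ref{main}, then $\cB^{(\si)}(E) \subseteq j^\infty_E(\cB^{(\om)}(\R^n))$ for all compact $E \subseteq \R^n$.
\end{theorem}

\begin{proof}
Let $F \in \cB^{(\si)}(E)$. For each $k$ let $e_k$ be the least number that can replace $CS_k$ in \eqref{jets1} and \eqref{jets2}. Fix an integer $m \ge 1$. If the supremum defining $M_k^{(m+1)\si}$ is attained at $s_k$, then $s_k \ge (M_k^{(m+1)\si})^{1/k} \to \infty$ and
\[
 e_k \le \|F\|_{(m+1)\si}\,M_k^{(m+1)\si} \le \|F\|_{(m+1)\si}\,e^{-\si(s_k)}M_k^{m\si}.
\]
Hence there are $k_1<k_2<\cdots$ such that $e_k \le M_k^{m\si}$ for $k \ge k_m$. Choose $0<b_m \nearrow \infty$ such that, for all $k<k_{m+1}$, the supremum defining $M_k^{m\si}$ is attained in $\{\si \le b_m\}$. The preweight
\[
 \tilde\si := \si + \sum_{m \ge 1}(\si-b_m)_+
\]
is at most $m\si$ on $\{\si \le b_m\}$. So $e_k \le M_k^{m\si} \le M_k^{\tilde\si}$ for $k_m \le k<k_{m+1}$, and $\|F\|_{\tilde\si}<\infty$. Moreover $\si = o(\tilde\si)$, and thus $\ka_\om = o(\tilde\si)$.

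As $b \to \infty$, the increasing functions $\ka_{(\om-b)_+} \le \ka_\om$ tend to $0$ pointwise, by dominated convergence, and so uniformly on bounded sets. Together with $\ka_\om = o(\tilde\si)$ this allows us to choose $0<c_m \nearrow \infty$ with $40n\,\ka_{(\om-c_m)_+} \le 2^{-m}(\tilde\si+1)$. Then $\tilde\om := \sum_{m \ge 1}(\om-c_m)_+$ is a preweight with $40n\,\ka_{\tilde\om} \le \tilde\si+1$ and $\om = o(\tilde\om)$.

Proposition~\ref{prop:ext} provides an extension $f$ of $F$ with $|\p^\al f| \le C'4^{|\al|}M^{\tilde\om}_{|\al|}$. For every $c>0$ the function $c\,\om(4s)-\tilde\om(s)$ is bounded above. By \eqref{absorb}, $f \in \cB^{(\om)}(\R^n)$.
\end{proof}

\appendix

\section{Weight functions and their classes}

We check that our description of the classes agrees with that of \cite{RS1,RS2}. There a \emph{weight function} is a continuous increasing $\om : [0,\infty) \to [0,\infty)$ such that $\om(0)=0$, $\varphi := \om\circ\exp$ is convex, and
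\[
 \om(2t)=O(\om(t)), \qquad \om(t)=O(t), \qquad \log t = o(\om(t)) \qquad \text{as } t \to \infty.
\]
With $\varphi^*(y) := \sup_{x \ge 0}(xy-\varphi(x))$, its \emph{weight matrix} consists of the sequences $W^\xi_k := \exp(\varphi^*(\xi k)/\xi)$, $\xi>0$. A smooth function $f$ belongs to $\cB^{\{\om\}}(\R^n)$ if $|\p^\al f| \le C\rho^{|\al|}W^\xi_{|\al|}$ on $\R^n$ for all $\al$, with some $C,\xi>0$ and $\rho \ge 1$. A jet, that is, a family $(F^\al)_{\al\in\N^n}$ of continuous real functions on $E$, belongs to $\cB^{\{\om\}}(E)$ if \eqref{jets1} and \eqref{jets2} hold with $\rho^kW^\xi_k$ in place of $S_k$, for some such $C,\xi,\rho$.

Passing from $\om$ to the preweight $(\om-\om(1))_+$ changes $\om$ and $\ka_\om$ by bounded functions and each $W^\xi$ by a constant factor. So we may assume that $\om$ is a preweight, and the substitution $s=e^x$ shows that $W^\xi = M^{\om/\xi}$.

For preweights $\tau,\theta$ and $\rho \ge 1$, the definition of $M^\tau$ and $M^\theta$ gives
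\begin{equation} \label{absorb}
 \theta(\rho s) \le \tau(s)+C \ \text{ for all } s \ge 1 \quad\Longrightarrow\quad \rho^kM^\tau_k \le e^C M^\theta_k \ \text{ for all } k \in \N.
\end{equation}
Since $\om(\rho s) = O(\om(s))$, this applies to $\tau=\om/\xi$ and $\theta=c\om$ with $c>0$ small. Thus the factor $\rho^k$ can be omitted, and $\cB^{\{\om\}}$ consists of the functions, respectively jets, with $\|\cdot\|_{c\om}<\infty$ for some $c>0$.

\end{document}
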